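\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\lspan}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fine gradings on Hurwitz Kantor systems]{A short proof of the classification of fine gradings on Kantor systems of Hurwitz type}
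\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aranda-Orna and C\'ordova-Mart\'inez classified the fine gradings on the Kantor pairs and Kantor triple systems of Hurwitz algebras over an algebraically closed field of characteristic not $2$. We give a short proof of their theorem, including the universal groups, the Weyl groups and the exception in characteristic $3$. It uses only linear algebra, the basic identities of Hurwitz algebras and the Cayley--Dickson doubling formula.
\end{abstract}

\maketitle

\section{Introduction}

Kantor pairs arise as the components of degrees $\pm1$ of $5$-graded Lie algebras, and a grading on a Kantor pair extends to the Lie algebra constructed from it. A Hurwitz algebra $C$ gives a Kantor pair $\cV_C$ and a Kantor triple system $\cT_C$. The corresponding Lie algebras have types $A_1$, $A_2$, $C_3$ and $F_4$.

The fine gradings on $\cV_C$ and $\cT_C$ were classified by Aranda-Orna and C\'ordova-Mart\'inez \cite{AC21}. Up to equivalence, each of these systems has two, the Cartan grading and the Cayley--Dickson grading. The exceptions are $\dim C=1$ and, for the pair, $\dim C=2$ in characteristic $3$, where there is just one. The proof in \cite{AC21} determines the automorphism groups (with the help of \cite{Eld96}) and their orbits, computes the stabilizer of the unity in the automorphism group scheme, and invokes Elduque's classification of gradings on Hurwitz algebras \cite{Eld98}. The octonion triple system was treated independently by Daza-Garc\'ia, Elduque and Tang \cite{DET21}, in the language of $3$-fold cross products. More recently, the automorphism group schemes of the pairs with $C$ associative were obtained as part of \cite{ACD26}.

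Our aim is to prove the classification without any of these results. The argument has three steps.
\begin{enumerate}
\item Apart from the exception in characteristic $3$, the identity map $\cV_C^+\to\cV_C^-$ is singled out, up to a scalar, by a linear condition expressed in terms of the pair. So it is homogeneous for every grading, and pairs and triple systems can be treated together.
\item We ask whether there is a nonzero homogeneous \emph{isotropic} vector, whereas \cite{AC21} asks for a nonisotropic one. With either answer, a homogeneous frame can be chosen one step at a time. No knowledge of the gradings on $C$ is needed.
\item By the doubling formula, any two frames of the same kind differ by an automorphism. This one fact gives the existence of the two gradings, their uniqueness and their Weyl groups, with no multiplication table to check.
\end{enumerate}

Several ingredients are not new. The freedom to take any vector of norm $1$ as the unity belongs to the theory of ternary composition algebras \cite{Sh90,Eld96}. For the real octonions, our Cayley--Dickson frames are the familiar $\mathrm{Spin}(7)$-frames (see \cite{SW10}). Building homogeneous bases by doubling, or from a pair of idempotents, is the method of \cite{Eld98} and \cite[Chapter~4]{EK13}, and it is also used in \cite{AC21}. Lemma~\ref{le:identity} is a variation on the uniqueness of conjugate inverses, which plays a role in \cite{AC21} too, and Lemma~\ref{le:exceptional} can be found in \cite{ACD26}. We do not revisit the induced gradings on Lie algebras, which \cite{AC21} derives from the classification.

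\smallskip

The field $\FF$ is always algebraically closed with $\chr\FF\neq2$, and grading groups are abelian.

\smallskip

Section~\ref{s:prelim} fixes the notation and collects the identities we need. Section~\ref{s:general} carries out step (1), and Section~\ref{s:frames} carries out steps (2) and (3). The classification is stated and proved in Section~\ref{s:class}, and the Weyl groups are found in Section~\ref{s:weyl}.

\section{Definitions and preliminaries}\label{s:prelim}

\subsection{Hurwitz algebras}

Let $C$ be a Hurwitz algebra, that is, a unital algebra with a nondegenerate multiplicative quadratic form $n$. Put $n(x,y)=n(x+y)-n(x)-n(y)$ and $\bar x=n(x,1)1-x$. We use the following standard facts \cite[Chapter~1]{SV00}. The algebra $C$ is alternative, its dimension is $2^m$ with $0\leq m\leq3$, the map $x\mapsto\bar x$ is an involution, and
\begin{gather}
\bar x(xy)=n(x)y=(yx)\bar x,\qquad n(xy,z)=n(y,\bar xz),\label{eq:basic}\\
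z(xyx)=((zx)y)x.\label{eq:moufang}
\end{gather}
If $Q$ is a proper unital subalgebra on which $n$ is nondegenerate, and $l\in Q^\perp$ has norm $1$, then $Ql\perp Q$ and $Q\oplus Ql$ is a subalgebra. Its product is given by the \emph{doubling formula}
\begin{equation}\label{eq:doubling}
(a+bl)(c+dl)=(ac-\bar db)+(da+b\bar c)l\qquad(a,b,c,d\in Q).
\end{equation}

\subsection{Kantor systems of Hurwitz type}

The Kantor triple system $\cT_C$ is the space $C$ with the product
\[
\{x,y,z\}=V_{x,y}(z):=(x\bar y)z+(z\bar y)x-(z\bar x)y.
\]
The Kantor pair $\cV_C=(\cV^+,\cV^-)$ consists of two copies of $C$, and both products $\cV^\sigma\times\cV^{-\sigma}\times\cV^\sigma\to\cV^\sigma$ ($\sigma=\pm$) are given by this formula. We write $x^\sigma$ for the copy of $x$ in $\cV^\sigma$. An automorphism of $\cV_C$ is a pair of linear bijections $(\varphi^+,\varphi^-)$ preserving both products. Each $\varphi\in\Aut(\cT_C)$ gives the automorphism $(\varphi,\varphi)$. We call $\cV_C$ \emph{exceptional} if $\dim C=2$ and $\chr\FF=3$.

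It is easier to compute with the \emph{ternary product} $[x,y,z]:=(x\bar y)z$. It satisfies $[x,x,z]=n(x)z=[z,x,x]$, and hence
\begin{equation}\label{eq:linearized}
[x,y,z]+[y,x,z]=n(x,y)z,\qquad [x,y,z]+[x,z,y]=n(y,z)x.
\end{equation}
These identities give
\[
[z,y,x]=n(x,y)z-[z,x,y],\qquad [z,x,y]=[x,y,z]+n(x,z)y-n(y,z)x.
\]
Substituting in $\{x,y,z\}=[x,y,z]+[z,y,x]-[z,x,y]$, we obtain
\begin{equation}\label{eq:main}
\{x,y,z\}=[y,x,z]+2n(y,z)x-2n(x,z)y.
\end{equation}
In particular,
\begin{gather}
V_{x,x}=n(x)\id,\qquad V_{x,y}+V_{y,x}=n(x,y)\id,\label{eq:Vxx}\\
V_{x,y}(x)=-3n(x)y\quad\text{if }x\perp y.\label{eq:Vxy}
\end{gather}
Each of the two triple products thus determines $n$, and then determines the other one by \eqref{eq:main}. So they have the same automorphisms, all of which are isometries.

\begin{lemma}\label{le:isotope}
Let $n(e)=1$. The product $x\cdot y:=[x,e,y]$ makes $C$ into a Hurwitz algebra $C^e$ with unity $e$, with the same norm and the same ternary product as $C$.
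\end{lemma}

\begin{proof}
Clearly $e$ is the unity and $n(x\cdot y)=n(x)n(y)$. The involution of $C^e$ is $y^*=n(y,e)e-y=e\bar ye$. By \eqref{eq:moufang} and \eqref{eq:basic}, $x\cdot y^*=(x\bar e)(e\bar ye)=(x\bar y)e$. Hence $(x\cdot y^*)\cdot z=(((x\bar y)e)\bar e)z=(x\bar y)z$.
\end{proof}

When we \emph{work in $C^e$}, juxtaposition and the bar refer to that algebra.

\subsection{Gradings}

A \emph{$G$-grading} on $\cT_C$ is a decomposition $C=\bigoplus_{g\in G}C_g$ such that $\{C_a,C_b,C_c\}\subseteq C_{a+b+c}$. A $G$-grading on $\cV_C$ consists of decompositions $\cV^\sigma=\bigoplus_{g\in G}\cV^\sigma_g$ such that $\{\cV^\sigma_a,\cV^{-\sigma}_b,\cV^\sigma_c\}\subseteq\cV^\sigma_{a+b+c}$. The \emph{components} are the nonzero spaces $C_g$ in the first case and $\cV_g^+\oplus\cV_g^-$ in the second.

A grading \emph{refines} another, called a \emph{coarsening} of it, if each component of the first lies in a component of the second. It is \emph{fine} if it has no proper refinement. Two gradings are \emph{equivalent} if an automorphism carries the components of one onto those of the other.

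The \emph{universal group} $\Univ(\Gamma)$ of a grading $\Gamma$ is the abelian group with one generator for each component and one relation $a+b+c=d$ for each nonzero product of components $a,b,c$ lying in a component $d$. Then $\Gamma$ is a $\Univ(\Gamma)$-grading, and every other realization of $\Gamma$ comes from a homomorphism defined on $\Univ(\Gamma)$. The \emph{Weyl group} $\cW(\Gamma)$ is the group of permutations of the components that are induced by automorphisms. It is a subgroup of $\Aut(\Univ(\Gamma))$.

\section{Generalities on gradings}\label{s:general}

We begin by recovering the identification of $\cV^+$ with $\cV^-$ from the products.

\begin{lemma}\label{le:identity}
If $\cV_C$ is not exceptional, then the space
\[
E:=\{f\in\Hom(\cV^+,\cV^-)\mid V_{x,f(x)}\in\FF\,\id\text{ for all }x\in\cV^+\}
\]
is spanned by the map $\iota\colon x^+\mapsto x^-$.
\end{lemma}

\begin{proof}
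By \eqref{eq:Vxx}, $\iota\in E$. Let $f\in E$ and $n(x)\neq0$, and write $f(x)=\lambda x+y$ with $y\perp x$. Then $V_{x,y}$ is a scalar operator. It sends $x$ into $x^\perp$ by \eqref{eq:Vxy}, so $V_{x,y}=0$ and $3y=0$. Thus $y=0$ unless $\chr\FF=3$ and $\dim C\geq4$.

If $\dim C\geq4$, then $x^\perp\cap y^\perp$ has more than half the dimension of the nondegenerate space $x^\perp$, so it contains a nonisotropic vector $z$. By \eqref{eq:main}, $0=V_{x,y}(z)=(y\bar x)z$, and again $y=0$.

So $f(x)\in\FF x$ for all nonisotropic $x$, and by Zariski density for all $x$. Hence $f\in\FF\iota$.
\end{proof}

\begin{df}
Let $h\in G$. A decomposition $C=\bigoplus_{g\in G}C_g$ is a \emph{ternary grading with shift $h$} if
\[
n(C_a,C_b)=0\ \text{ unless }a+b=h,\qquad [C_a,C_b,C_c]\subseteq C_{a+b+c-h}.
\]
\end{df}

In a ternary grading, the orthogonal complement of a graded subspace is graded.

\begin{proposition}\label{pr:reduction}
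Every grading on $\cT_C$ is a ternary grading with shift $0$. For every $G$-grading on a nonexceptional pair $\cV_C$, there is a ternary grading with some shift $h\in G$ such that $\cV^+_g=C_g=\cV^-_{g-h}$ for all $g\in G$.
\end{proposition}

\begin{proof}
Consider first the pair. Let $f\in E$, and write $f=\sum_g f_g$ with $f_g$ homogeneous of degree $g$. For homogeneous $x,z\in\cV^+$, the operator $V_{x,f(z)}+V_{z,f(x)}$ is scalar. Its homogeneous parts $V_{x,f_g(z)}+V_{z,f_g(x)}$ are then scalar too, so $f_g\in E$ by bilinearity. Since $E=\FF\iota$, the bijection $\iota$ is homogeneous, say of degree $-h$. Thus $C_g:=\cV^+_g=\cV^-_{g-h}$ and
\[
\{C_a,C_b,C_c\}\subseteq C_{a+b+c-h}.
\]
For the triple system this inclusion holds with $h=0$.

In both cases, let $x\in C_a$, $y\in C_b$ and $z\in C_c$. The operator $V_{x,y}+V_{y,x}=n(x,y)\id$ has degree $a+b-h$, so $n(x,y)=0$ unless $a+b=h$. It follows that $n(y,z)x$ and $n(x,z)y$ lie in $C_{a+b+c-h}$. By \eqref{eq:main}, so does $[y,x,z]$.
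\end{proof}

\begin{lemma}\label{le:exceptional}
If $\cV_C$ is exceptional, then $\{x,y,z\}=\frac12n(x,y)z$. Consequently, its automorphisms are the pairs of linear bijections that preserve the pairing $n\colon\cV^+\times\cV^-\to\FF$, and every grading satisfies $n(\cV^+_a,\cV^-_b)=0$ unless $a+b=0$.
\end{lemma}

\begin{proof}
Let $x,y$ be an orthogonal basis of $C$. By \eqref{eq:Vxx} and \eqref{eq:Vxy}, $V_{x,y}(x)=0$ and $V_{x,y}(y)=-V_{y,x}(y)=0$. So $V_{x,y}=V_{y,x}=0$. Together with $V_{z,z}=\frac12n(z,z)\id$, this proves the formula. The consequences are immediate.
\end{proof}

\section{Frames and automorphisms}\label{s:frames}

\begin{df}
A \emph{Cayley--Dickson frame} is a sequence $l_0,\dots,l_m$ of vectors of norm $1$ such that $l_k\perp B_{k-1}$ for $1\leq k\leq m$, where
\[
B_0:=\{l_0\},\qquad B_k:=B_{k-1}\cup\{[b,l_0,l_k]\mid b\in B_{k-1}\}.
\]
We call $B_m$ the \emph{basis} of the frame.
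\end{df}

In $C^{l_0}$ we have $B_k=B_{k-1}\cup B_{k-1}l_k$. By doubling, $B_k$ is an orthonormal basis of a subalgebra $Q_k$ of dimension $2^k$. In particular such frames exist. Moreover, by \eqref{eq:doubling} and induction, \emph{the multiplication table of $B_m$ in $C^{l_0}$ does not depend on the frame}.

A \emph{hyperbolic pair} $(u,v)$ consists of isotropic vectors with $n(u,v)=1$. In $C^{u+v}$ we have $u+v=1$ and $\bar u=v$, so $u$ and $v$ are orthogonal idempotents. Since $[u,u,x]=0$, the operator $P\colon x\mapsto[u,v,x]$ is left multiplication by $u$, and $\id-P$ is left multiplication by $v$. By \eqref{eq:basic} and the multiplicativity of $n$:
\begin{equation}\label{eq:P}
\begin{gathered}
P^2=P,\quad Pu=u,\quad Pv=0,\quad\text{the adjoint of $P$ is }\id-P,\\
\text{and the images of $P$ and $\id-P$ are totally isotropic.}
\end{gathered}
\end{equation}

\begin{df}
Let $m\geq1$. A \emph{Cartan frame} is a sequence of mutually orthogonal hyperbolic pairs $(u_1,v_1),\dots,(u_m,v_m)$ such that $P:=[u_1,v_1,\cdot\,]$ satisfies $Pu_k=u_k$ and $Pv_k=0$ for all $k$. If $m=3$ we also put
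\[
u_4:=[v_2,v_1,v_3],\qquad v_4:=[u_2,u_1,u_3].
\]
The \emph{basis} of the frame is $\{u_k,v_k\mid 1\leq k\leq r\}$, where $r:=2^{m-1}$.
\end{df}

For both kinds of frame, every vector of the basis is an iterated ternary product of vectors of the frame.

\begin{proposition}\label{pr:transitive}
The basis of a frame is a basis of $C$. Any two frames of the same kind are related by an automorphism of $\cT_C$.
\end{proposition}

\begin{proof}
Given two Cayley--Dickson frames $(l_k)$ and $(l'_k)$, the linear map matching their bases is an isomorphism of Hurwitz algebras $C^{l_0}\to C^{l'_0}$. By Lemma~\ref{le:isotope} it preserves the ternary product, so it lies in $\Aut(\cT_C)$.

Given a Cartan frame, fix $\bi\in\FF$ with $\bi^2=-1$ and put
\[
l_0=u_1+v_1,\qquad l_1=\bi(u_1-v_1),\qquad l_k=u_k+v_k\quad(2\leq k\leq m).
\]
Work in $C^{l_0}$. Then $u_k=u_1l_k$ and $v_k=v_1l_k$ for $2\leq k\leq m$. So $Q_1=\lspan\{u_1,v_1\}$, and $Q_2=\lspan\{u_1,v_1,u_2,v_2\}$ if $m\geq2$. Hence $(l_k)$ is a Cayley--Dickson frame. If $m=3$, then \eqref{eq:doubling} gives $u_2\bar u_1=(u_1l_2)v_1=u_1l_2=u_2$, and therefore
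\begin{equation}\label{eq:fourth}
v_4=u_2(u_1l_3)=(u_1u_2)l_3=u_2l_3;\qquad\text{symmetrically, }u_4=v_2l_3.
\end{equation}
So $u_3,v_3,u_4,v_4$ is a basis of $Q_2l_3$, which proves the first assertion.

Finally, the Cartan frame is recovered from $(l_k)$ by linear combinations and ternary products. An automorphism relating the Cayley--Dickson frames of two Cartan frames therefore relates the Cartan frames themselves.
\end{proof}

\begin{proposition}\label{pr:frame}
Let $C$ have a ternary grading. If some nonzero homogeneous vector is isotropic, then there is a Cartan frame of homogeneous vectors. Otherwise there is a Cayley--Dickson frame of homogeneous vectors. In both cases the basis of the frame is homogeneous.
\end{proposition}

\begin{proof}
The last assertion holds because ternary products of homogeneous vectors are homogeneous.

Suppose that no nonzero homogeneous vector is isotropic. Then every nonzero graded subspace contains a homogeneous vector of norm $1$. Choose such a vector $l_0$ in $C$, and then successively such a vector $l_k$ in the nonzero graded subspace $B_{k-1}^\perp$, for $1\leq k\leq m$.

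Suppose instead that $0\neq u_1\in C_a$ is isotropic, and let $h$ be the shift. Choose $w\in C_{h-a}$ with $n(u_1,w)=1$, and put $v_1=w-n(w)u_1$. If $n(w)\neq0$ then $h-a=a$, so in any case $v_1\in C_{h-a}$. Thus $(u_1,v_1)$ is a homogeneous hyperbolic pair, and $P=[u_1,v_1,\cdot\,]$ has degree $0$.

Assume that the first $k-1<m$ pairs have been chosen. Their span $W$ is graded, nondegenerate and $P$-invariant. By \eqref{eq:P}, the same is true of $W^\perp\neq0$, and
\[
W^\perp=P(W^\perp)\oplus(\id-P)(W^\perp)
\]
is a sum of two totally isotropic graded subspaces. By nondegeneracy, there are homogeneous vectors $u_k$ in the first and $v_k$ in the second with $n(u_k,v_k)=1$.
\end{proof}

Applied to the trivial grading, this shows that Cartan frames exist whenever $m\geq1$.

\section{Classification of fine gradings on Hurwitz Kantor systems}\label{s:class}

\subsection{Examples of fine gradings}

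We obtain the gradings by rescaling frames.

\begin{example}\label{ex:cartan}
Fix a Cartan frame. For $t\in(\FF^\times)^m$, the pairs $(t_ku_k,t_k^{-1}v_k)$ form a Cartan frame as well. By Proposition~\ref{pr:transitive}, these rescalings define an action of $(\FF^\times)^m$ by automorphisms of $\cT_C$. Its weight spaces form a $\ZZ^m$-grading, the \emph{Cartan grading} on $\cT_C$. Explicitly,
\[
\deg u_k=\eps_k=-\deg v_k\qquad(1\leq k\leq r),
\]
where $\eps_1,\dots,\eps_m$ is the standard basis of $\ZZ^m$, and $\eps_4=-\eps_1-\eps_2-\eps_3$ if $m=3$.
\end{example}

\begin{example}\label{ex:cd}
Fix a Cayley--Dickson frame. In the same way, the sign changes $l_k\mapsto\pm l_k$ define an action of $\{\pm1\}^{m+1}$ by automorphisms of $\cT_C$. Its eigenspaces form a $\ZZ_2^{m+1}$-grading, the \emph{Cayley--Dickson grading} on $\cT_C$. The degrees $\delta_k$ of the $l_k$ are the standard basis of $\ZZ_2^{m+1}$. The vectors of $B_m$ have the $2^m$ distinct degrees $\delta_0+\sum_{k\in I}(\delta_0+\delta_k)$, for $I\subseteq\{1,\dots,m\}$.
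\end{example}

\begin{example}\label{ex:pair}
Each of these two gradings gives a grading of the same name on $\cV_C$, by setting $\deg x^\sigma:=(\sigma1,\deg x)$, with first coordinate in $\ZZ$.
\end{example}

All of these gradings have one-dimensional components, so they are fine. By Proposition~\ref{pr:transitive}, they do not depend on the frame up to equivalence. They are the gradings with the same names in \cite{AC21}, where our pair $(u_1,v_1)$ is called $(e_1,e_2)$.

\subsection{The classification}

\begin{theorem}[Aranda-Orna and C\'ordova-Mart\'inez]\label{th:main}
Let $C$ be a Hurwitz algebra of dimension $2^m$ over an algebraically closed field of characteristic not $2$. Every fine grading on $\cT_C$ or on $\cV_C$ is equivalent to exactly one of the gradings on that system in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|c|}
\hline
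System & Grading & Condition & Universal group\\
\hline
$\cT_C$ & Cartan & $m\geq1$ & $\ZZ^m$\\
$\cT_C$ & Cayley--Dickson & none & $\ZZ_2^{m+1}$\\
\hline
$\cV_C$ & Cartan & $m\geq1$ & $\ZZ^{m+1}$\\
$\cV_C$ & Cayley--Dickson & $(m,\chr\FF)\neq(1,3)$ & $\ZZ\times\ZZ_2^m$\\
\hline
\end{tabular}
\end{center}
In each case the universal group is the subgroup generated by the degrees in Examples~\ref{ex:cartan}--\ref{ex:pair}.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a grading on $\cT_C$ or on a nonexceptional pair $\cV_C$. By Propositions~\ref{pr:reduction} and~\ref{pr:frame}, there is a frame whose basis is homogeneous; for the pair, it is homogeneous in both $\cV^+$ and $\cV^-$. So $\Gamma$ is a coarsening of the Cartan or Cayley--Dickson grading of that frame, and it coincides with that grading if it is fine.

Now let $\Gamma$ be a grading on an exceptional pair, and fix a Cartan frame $(u_1,v_1)$. By Lemma~\ref{le:exceptional}, every linear bijection of $\cV^+$ extends to an automorphism, so we may assume that $u_1^+,v_1^+$ are homogeneous. By the same lemma, the dual basis $v_1^-,u_1^-$ is homogeneous. So $\Gamma$ is a coarsening of the Cartan grading, and it coincides with that grading if it is fine.

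It remains to find the universal groups. They will also show that the two gradings on one system are inequivalent, since one group has torsion and the other does not. Realize a grading in the table over its universal group $G$, and apply Proposition~\ref{pr:reduction}.

For $\cT_C$ the shift is $0$. In the Cartan case $\deg v_k=-\deg u_k$, so $G$ is generated by $\deg u_1,\dots,\deg u_m$. In the Cayley--Dickson case $G$ is generated by $\deg l_0,\dots,\deg l_m$, and $2\deg l_k=0$. The homomorphism onto the group of Example~\ref{ex:cartan} or~\ref{ex:cd} sends these generators to a basis of $\ZZ^m$ or of $\ZZ_2^{m+1}$, so it is an isomorphism.

For a nonexceptional pair, $\deg x^-=\deg x^+-h$. In the Cartan case $\deg u_k^++\deg v_k^+=h$, so $G$ is generated by $\deg u_1^+,\dots,\deg u_m^+$ and $\deg v_1^+$. These elements also generate $G$ for the exceptional pair, by Lemma~\ref{le:exceptional}. Their images $(1,\eps_1),\dots,(1,\eps_m),(1,-\eps_1)$ in Example~\ref{ex:pair} are linearly independent, so $G\cong\ZZ^{m+1}$. In the Cayley--Dickson case $2\deg l_k^+=h$ for all $k$. So $G$ is generated by $\deg l_0^+$ and the $m$ elements $\deg l_k^+-\deg l_0^+$, which have order at most $2$. Their images $(1,\delta_0)$ and $(0,\delta_k-\delta_0)$ generate a direct product $\ZZ\times\ZZ_2^m$, so $G$ is isomorphic to it.
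\end{proof}

\section{Weyl groups}\label{s:weyl}

The Weyl groups, also determined in \cite{AC21}, can be read off from the frames.

\begin{theorem}
For the gradings in Theorem~\ref{th:main}, on both $\cT_C$ and $\cV_C$, the Weyl group is $\ZZ_2^m\rtimes\GL_m(\ZZ_2)$ in the Cayley--Dickson case and $\Sym(2^{m-1})\times\ZZ_2$ in the Cartan case.
\end{theorem}

\begin{proof}
For the exceptional pair, Lemma~\ref{le:exceptional} shows that the two homogeneous lines of $\cV^+$ can be interchanged, and that the action on them determines the action on those of $\cV^-$. The Weyl group is therefore $\ZZ_2$.

For any other pair, let $(\varphi^+,\varphi^-)$ be an automorphism. Then $\varphi^-\iota(\varphi^+)^{-1}\in E$, so $\varphi^-=\mu^2\varphi^+$ for some $\mu\in\FF^\times$ by Lemma~\ref{le:identity}. The automorphism $(\mu\varphi^+,\mu^{-1}\varphi^-)$ comes from $\cT_C$ and acts on lines as $(\varphi^+,\varphi^-)$ does. So it suffices to treat $\cT_C$. By Proposition~\ref{pr:transitive}, its Weyl group acts simply transitively on the homogeneous frames of the relevant kind, taken up to rescaling their vectors.

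\emph{Cayley--Dickson grading.} The degrees of the components form an affine hyperplane $A\subseteq\ZZ_2^{m+1}$ not containing $0$, and the Weyl group lies in the stabilizer of $A$ in $\GL_{m+1}(\ZZ_2)$. Conversely, let $a_0,\dots,a_m\in A$ be a basis of $\ZZ_2^{m+1}$. The vectors of $B_m$ with these degrees form a frame, because distinct components are orthogonal and $a_k\notin\langle a_0,\dots,a_{k-1}\rangle$. So the Weyl group is the whole stabilizer, which is the affine group of $A$.

\emph{Cartan grading.} Work in $C^{l_0}$, as in the proof of Proposition~\ref{pr:transitive}. By \eqref{eq:doubling}, $(al)\overline{(bl)}=\bar ba$. Hence $u_k\bar v_k=\bar v_1u_1=u_1$ for $2\leq k\leq m$. If $m=3$, then \eqref{eq:fourth} gives $u_4\bar v_4=\bar u_2v_2=u_2\bar v_2=u_1$, since $u_2$ and $v_2$ are orthogonal to $1$. Thus the $(u_k,v_k)$, $1\leq k\leq r$, are hyperbolic pairs, mutually orthogonal because of their degrees, and
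\[
[u_k,v_k,\cdot\,]=P,\qquad [v_k,u_k,\cdot\,]=\id-P.
\]
By \eqref{eq:P}, $Pu_k=u_k$ and $Pv_k=0$ for all $k\leq r$. Since $r-m\leq1$, the homogeneous Cartan frames are, up to rescaling, exactly
\[
(u_{\pi(k)},v_{\pi(k)})_{k\leq m}\quad\text{and}\quad(v_{\pi(k)},u_{\pi(k)})_{k\leq m},\qquad\pi\in\Sym(r).
\]
The corresponding automorphisms act on degrees by $\eps_k\mapsto\eps_{\pi(k)}$ and by $\eps_k\mapsto-\eps_{\pi(k)}$, respectively. When $m=3$ this holds for $k=4$ too, because $\eps_1+\dots+\eps_4=0$. These maps form the group $\Sym(r)\times\ZZ_2$.
\end{proof}

\end{document}
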